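\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\Tr{\mathrm{Tr}}
\def\rk{\mathrm{rk}}
\def\dist{\mathrm{dist}}

\begin{document}

\title[Random walks on non-affine buildings]
{A local limit theorem for random walks on the chambers of non-affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a symmetric, irreducible, aperiodic radial random walk of bounded range on the chambers of a locally finite regular building, whose Coxeter group $W$ is irreducible, infinite and not affine. We prove that $n^{3/2}\rho^{-n}p^{(n)}(c,d)$ converges to a finite limit, for every such walk and every such $W$. We give a formula for the limit, and a necessary and sufficient condition for it to be positive. If $W$ is word hyperbolic the condition always holds, so that $p^{(n)}(c,d)\sim C\rho^nn^{-3/2}$ on these buildings and on the associated Kac--Moody groups. No group action is assumed. The main tool, constructed in the second half of the paper, is one scalar equation with nonnegative coefficients that governs the whole Green function.
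\end{abstract}

\maketitle

\section*{Introduction}

On a nonamenable space the return probabilities of a random walk decay exponentially, and the polynomial factor that corrects the exponential rate reflects the geometry. Bougerol \cite{bougerol} computed this factor for semisimple Lie groups; in rank one it is $n^{-3/2}$. Buildings provide a discrete version of the problem in which any Coxeter group may serve as the Weyl group. Parkinson and Schapira \cite{PS} formulated it for the chambers of an arbitrary building, and solved it for the simple random walk in type $\tilde A_2$, where the factor is $n^{-4}$. Their method needs an explicit Plancherel formula for the Hecke algebra, which confines it to finite and affine types. The other types, among them the buildings of indefinite Kac--Moody groups, are the subject of Problem~6 in \cite[\S3.5]{survey}, and of this paper.

Let $\cC$ be the set of chambers of a locally finite regular building with Coxeter group $W$ and Weyl distance $\delta$. Suppose that $W$ is irreducible, infinite and not affine. A random walk $P=(p(c,d))_{c,d\in\cC}$ is \textit{radial} if $p(c,d)$ is a function of $\delta(c,d)$. We call it \textit{admissible} if it is also symmetric, irreducible, aperiodic and of bounded range, and we write $\rho$ for its spectral radius. Thin buildings are allowed, so all symmetric, irreducible, aperiodic, finitely supported random walks on the group $W$ are included.

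There are two main results. The first (Theorem~\ref{thm:general}) holds in all of these types. For every admissible walk the limits
\begin{equation}\label{eq:intro1}
C_w=\lim_{n\to\infty}n^{3/2}\rho^{-n}p^{(n)}(c,d),\qquad w=\delta(c,d),
\end{equation}
exist and are finite, and they are either all positive or all zero. In particular, a lower bound of order $\rho^nn^{-3/2}$ along any subsequence improves itself to an exact asymptotic formula. The second (Theorem~\ref{thm:hyperbolic}) says that if $W$ is word hyperbolic then every admissible walk satisfies
\begin{equation}\label{eq:intro2}
p^{(n)}(c,d)\sim C_w\,\rho^n\,n^{-3/2}\qquad\textrm{with $C_w>0$.}
\end{equation}
This covers all Fuchsian buildings, and all diagrams of rank at least three whose labels are all at least $4$. Without hyperbolicity the answer depends on the walk: Section~\ref{sect:7} exhibits a single building on which both alternatives occur. We give a criterion that separates them, but we do not evaluate it for general non-hyperbolic $W$, and when $C_w=0$ we do not determine the true order of decay.

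Here is an outline of the method. Multiplication by $P$ in the Hecke algebra turns $W$ into a weighted graph. This graph contains many exact copies of one cone, and the excursions of a path into these copies are nested in time. Summing over them expresses the Green function in terms of one power series $u(z)$, which satisfies
\begin{equation}\label{eq:intro3}
u=\psi(z,u)
\end{equation}
for a power series $\psi$ with nonnegative coefficients. We know nothing about $\psi$ beyond the critical point, but monotone convergence is enough to extract (\ref{eq:intro1}). The real work is to show that the cone sees a definite proportion of the singularity of the Green function. For (\ref{eq:intro2}) it then remains to prove a lower bound with an unspecified constant, and we obtain it by applying a Haagerup inequality to an approximate ground state of small support.

The paper has two parts. Part~I states the properties of (\ref{eq:intro3}) and deduces both limit theorems from them. Part~II develops the geometry of walls and folded galleries that is needed to construct (\ref{eq:intro3}), and ends with the example.

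We close with the earlier work on which we draw. Equations like (\ref{eq:intro3}) are classical when there are cut points: see Cartwright--Soardi and Woess for free products \cite[\S\S9, 17]{woess}, and Nagnibeda--Woess \cite{NW} for trees with finitely many cone types. That the exponent $3/2$ can fail on a free product was discovered by Cartwright \cite{cartwright}; see \cite{DPT} for the borderline cases. The $n^{-3/2}$ law for symmetric walks on hyperbolic \textit{groups} is due to Gou\"ezel and Lalley \cite{GL} and Gou\"ezel \cite{gouezel}, and Dussaule \cite{dussaule} extended it to spectrally non-degenerate walks on relatively hyperbolic groups. Thus (\ref{eq:intro2}) was known when a group acts simply transitively on the chambers. Those proofs rest on Ancona inequalities and thermodynamic formalism, neither of which is used here. We do borrow the Tauberian argument of \cite{GL}, and the idea from \cite{gouezel} of bounding square sums of the Green function by concatenating words. Rapid decay was used in \cite{GL} to get a lower bound of order $\rho^nn^{-3}$; localising first gives the sharp exponent. For Fuchsian buildings, Gilch, M\"uller and Parkinson \cite{GMP} used cones to prove a rate of escape theorem and a central limit theorem.

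\section*{Part I: The local limit theorem}

\section{Buildings and random walks}\label{sect:1}

This section fixes notation. Background can be found in \cite{AB}, \cite{davis} and \cite[\S\S1--2]{PS}.

\subsection{Coxeter groups and buildings}

Throughout, $(W,S)$ is an irreducible Coxeter system of finite rank which is neither finite nor affine, and $\ell$ is its length function. We write $x\cdot y$ for the product $xy$ when we wish to assert that it is \textit{reduced}, that is, $\ell(xy)=\ell(x)+\ell(y)$. Longer products are treated in the same way. We write $x\le y$ if $y=x\cdot x'$ for some $x'$, and call $x$ a \textit{prefix} of $y$.

Let $(\cC,\delta)$ be a building of type $(W,S)$ in which each panel of type $s$ lies on $q_s+1$ chambers, where $1\le q_s<\infty$. For each chamber $c$ there are $q_w$ chambers $d$ with $\delta(c,d)=w$, and $q_{x\cdot y}=q_xq_y$. The gallery distance is $\dist(c,d)=\ell(\delta(c,d))$.

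\subsection{Random walks and the Hecke algebra}

Let $A_w$ be the operator on $\ell^2(\cC)$ that averages over the chambers at Weyl distance $w$, and put $T_w=q_w^{1/2}A_w$. These operators span the \textit{Hecke algebra}, in which
\begin{equation}\label{eq:hecke}
T_vT_s=\begin{cases}T_{vs}&\textrm{if $\ell(vs)>\ell(v)$,}\\
T_{vs}+(q_s^{1/2}-q_s^{-1/2})T_v&\textrm{if $\ell(vs)<\ell(v)$.}\end{cases}
\end{equation}
So all structure constants are nonnegative, and $T_{xy}$ has coefficient at least $1$ in $T_xT_y$. We have $T_w^*=T_{w^{-1}}$. The coefficient of $T_1$ is a trace $\Tr$, and the $T_w$ are orthonormal for $(A,B)=\Tr(B^*A)$. We identify the Hilbert space completion with $\ell^2(W)$. Left and right multiplication by $T_w$ have norm at most $q_w^{1/2}$ on it.

An admissible walk is a finite sum $P=\sum\mu_wT_w$ with $\mu_w=\mu_{w^{-1}}\ge0$. Let $r$ be the greatest length of an element of its support. By symmetry $\rho=\|P\|$, and we put $R=1/\rho$. Define a symmetric nonnegative kernel on $W$ by
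$$
m(x,y)=(T_xP,T_y).
$$
It vanishes unless $\ell(x^{-1}y)\le r$, and $m(x,xw)\ge\mu_w$. Its powers satisfy
\begin{equation}\label{eq:pn}
m^{(n)}(1,w)=(P^n,T_w)=q_w^{1/2}p^{(n)}(c,d)\qquad\textrm{if $\delta(c,d)=w$.}
\end{equation}
Every sufficiently high power of an admissible walk has the property
\begin{equation}\label{eq:lazy}
\mu_1>0\qquad\textrm{and}\qquad\mu_s>0\quad\textrm{for all $s\in S$.}
\end{equation}
We assume (\ref{eq:lazy}) everywhere except in Theorems~\ref{thm:general} and~\ref{thm:hyperbolic} and Section~\ref{sect:7}.

\subsection{The Green function}

For $0\le z<R$ let $G=G(z)=(1-zP)^{-1}$, and put
$$
G(x,y)=(T_xG,T_y)=\sum_{n\ge0}m^{(n)}(x,y)z^n,\qquad g_w(z)=G(1,w)\qquad(x,y,w\in W).
$$
The quantity that controls everything below is
$$
\eta(z)=\sum_{w\in W}g_w(z)^2=\Tr(G^2).
$$
Since $(zG)'=G^2$, we have
\begin{equation}\label{eq:eta}
(zg_1)'=\eta\qquad\textrm{and}\qquad (zg_w)'=(G,GT_w)\le q_w^{1/2}\eta.
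\end{equation}
Values at $z=R$ are increasing limits. The letter $C$ denotes a positive constant which may change from line to line, and which never depends on $z\in[R/2,R]$.

\section{The functional equation}\label{sect:2}

\subsection{Statement of the equation}

In the next theorem the subscripts $z$ and $u$ denote partial derivatives, evaluated at $(z,u(z))$. The series are explicit sums over paths in $W$, given in (\ref{eq:Phi}) and (\ref{eq:psi}).

\begin{thm}\label{thm:equation}
There are power series $u(z)$, $\psi(z,u)$ and $\Phi^w(z,u)$ $(w\in W)$ with nonnegative coefficients such that $u(0)=1$, $u(R)<\infty$, and
$$
u(z)=\psi(z,u(z)),\qquad g_w(z)=\Phi^w(z,u(z))\qquad\textrm{for $0\le z\le R$.}
$$
For $R/2\le z<R$ the numbers $\psi_z$, $\psi_{uu}$ and $\Phi^w_u$ are positive, and
\begin{gather}
\psi_z\le C\psi_u,\qquad \psi_{zz}+\psi_{zu}\le C\psi_{uu},\qquad\Phi^w_z\le C\Phi^w_u,\label{eq:partials}\\
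\eta(z)\le Cu'(z).\label{eq:comparison}
\end{gather}
\end{thm}

\begin{proof}
This is proved in Section~\ref{sect:6}.
\end{proof}

\subsection{The singularity of the Green function}

Evaluate at $(R,u(R))$, and define
\begin{equation}\label{eq:beta}
h_w=\Phi^w_u,\qquad
\beta=\begin{cases}\sqrt{\psi_z/(2\psi_{uu})}&\textrm{if $\psi_u=1$ and $\psi_{uu}<\infty$,}\\0&\textrm{otherwise.}\end{cases}
\end{equation}

\begin{cor}\label{cor:singularity}
We have $\beta<\infty$, $0<h_w<\infty$, and
$$
\lim_{z\uparrow R}(R-z)^{1/2}g_w'(z)=\beta h_w\qquad\textrm{for all $w\in W$.}
$$
\end{cor}

\begin{proof}
All coefficients are nonnegative. So for $z<R$ we may differentiate term by term, and each partial derivative increases to its value at $(R,u(R))$. We obtain
$$
(1-\psi_u)u'=\psi_z,\qquad (1-\psi_u)u''=\psi_{zz}+2\psi_{zu}u'+\psi_{uu}u'^2.
$$
The first equation gives $\psi_u<1$ for $z<R$, and then $\psi_z$ is bounded by (\ref{eq:partials}).

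We claim that $(R-z)^{1/2}u'\to\beta$. If $\psi_u<1$ at $R$ then $u'$ is bounded, and the claim is clear. Otherwise $u'\to\infty$, and
$$
-\frac12\,\frac{d}{dz}\frac1{u'^2}=\frac{u''}{u'^3}=\frac1{\psi_z}\left(\psi_{uu}+\frac{2\psi_{zu}}{u'}+\frac{\psi_{zz}}{u'^2}\right).
$$
The right hand side tends to the value of $\psi_{uu}/\psi_z$ at $R$. This is obvious if that value is infinite, and follows from (\ref{eq:partials}) if it is finite. Integrating from $z$ to $R$ proves the claim.

Finally $g_w'=\Phi^w_z+\Phi^w_uu'$. By (\ref{eq:eta}) and (\ref{eq:comparison}) the ratio $g_w'/u'$ is bounded, so $h_w<\infty$. Hence $\Phi^w_z$ is bounded too, and the result follows.
\end{proof}

\section{The local limit theorem}\label{sect:3}

\subsection{Arbitrary non-affine types}

The passage from the Green function to its coefficients follows \cite{GL}.

\begin{lemma}\label{lem:tauber}
Let $(a_n)$ be the sum of a nonnegative nonincreasing sequence and an exponentially decaying sequence. If $(1-t)^{1/2}\sum na_nt^n\to L\in[0,\infty)$ as $t\uparrow1$, then $n^{3/2}a_n\to L/\sqrt\pi$.
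\end{lemma}

\begin{proof}
We may discard the exponentially decaying part. Karamata's theorem \cite[XIII.5]{feller} gives $n^{-1/2}\sum_{k\le n}ka_k\to2L/\sqrt\pi$; when $L=0$ just take $t=1-1/n$. Now bound $a_k$ above by $a_n$ for $n\le k\le(1+\epsilon)n$, bound it below by $a_n$ for $(1-\epsilon)n\le k\le n$, and let $\epsilon\to0$.
\end{proof}

\begin{thm}\label{thm:general}
For every admissible random walk on $(\cC,\delta)$ and every $w\in W$, the limit
$$
C_w=\lim_{n\to\infty}n^{3/2}\rho^{-n}p^{(n)}(c,d),\qquad\delta(c,d)=w,
$$
exists and is finite. Either $C_w>0$ for all $w$, or $C_w=0$ for all $w$. The first case holds if and only if
\begin{equation}\label{eq:criterion}
\limsup_{z\uparrow R}\,(R-z)^{1/2}\eta(z)>0.
\end{equation}
If $P$ satisfies \textup{(\ref{eq:lazy})} then
\begin{equation}\label{eq:Cw}
C_w=\frac{\beta\,h_w}{\sqrt{\pi\rho\,q_w}},
\end{equation}
so the first case is also equivalent to $\psi_u=1$ and $\psi_{uu}<\infty$ at $(R,u(R))$.
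\end{thm}

\begin{proof}
Assume (\ref{eq:lazy}) first. The kernel of $P-\mu_1$ is nonnegative, so its norm is the top of its spectrum, $\rho-\mu_1$. Hence $-\rho$ is not in the spectrum of $P$. By the spectral theorem, for any real element $\xi$ of the Hecke algebra the sequence
$$
a_n=\rho^{-n}(\xi P^n,\xi)=\rho^{-n}(P^n,\xi^*\xi)
$$
has the form required in Lemma~\ref{lem:tauber}. Corollary~\ref{cor:singularity} gives
$$
(1-t)^{1/2}\sum_nn\rho^{-n}(P^n,T_v)t^n\to R^{1/2}\beta h_v\qquad\textrm{for all $v\in W$.}
$$
Therefore $n^{3/2}\rho^{-n}(P^n,A)\to(R/\pi)^{1/2}\beta\sum_v(A,T_v)h_v$ whenever $A=\xi^*\xi$. Taking $\xi=1$, $T_w$ and $1+T_w$, we get the same for $A=T_w+T_{w^{-1}}$. Since $(P^n,T_w)=(P^n,T_{w^{-1}})$, and hence $\beta h_w=\beta h_{w^{-1}}$, formula (\ref{eq:Cw}) follows from (\ref{eq:pn}).

In general, choose $k$ such that $P^k$ and $P^{k+1}$ satisfy (\ref{eq:lazy}). The limits exist along the multiples of $k$, and along the multiples of $k+1$. As $P$ has bounded range, they then exist along every residue class modulo $k$. Each class contains infinitely many multiples of $k+1$, so the limits along all classes agree.

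Lastly, $\eta(z)=\sum(n+1)p^{(n)}(c,c)z^n$, so $(1-z/R)^{1/2}\eta(z)\to\sqrt\pi\,C_1$. This proves the criterion (\ref{eq:criterion}).
\end{proof}

\subsection{Hyperbolic types}

Suppose now that $W$ is word hyperbolic. By Moussong's theorem this means that $W$ has no affine special subgroup of rank at least $3$ and no two commuting infinite special subgroups. The building then has a $\mathrm{CAT}(-1)$ realisation with compact chambers \cite[Chapters 12 and 18]{davis}, so $(\cC,\dist)$ is a hyperbolic graph of bounded degree.

Given a base chamber $o$, write $|c|=\dist(o,c)$ and $(c|d)=\frac12(|c|+|d|-\dist(c,d))$. For each $c$ choose a minimal gallery $o=c_0,c_1,\ldots,c_{|c|}=c$. There is a constant $\delta_0$, independent of these choices, with two properties. First, $\dist(c_j,d_j)\le\delta_0$ for $j\le(c|d)$. Second, for $j=\lfloor(c|d)\rfloor$ the chamber $c_j$ is within $\delta_0$ of a minimal gallery from $c$ to $d$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $\ell^2(\cC)$.

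The first lemma combines the IMS localisation formula for Schr\"odinger operators with the covers of Roe \cite{roe}.

\begin{lemma}\label{lem:localise}
For each integer $k\ge r$ there is a unit vector $f\ge0$ in $\ell^2(\cC)$, supported in a ball of radius $18k$, with $\langle Pf,f\rangle\ge\rho-Ck^{-2}$.
\end{lemma}

\begin{proof}
Partition $\cC$ into sets $U_i$ as follows. One of them is $\{|c|<4k\}$. For each $j\ge1$, the annulus $\{4kj\le|c|<4k(j+1)\}$ is divided according to the value of $c_{4k(j-1)}$. Each $U_i$ has diameter at most $16k$. If $c,d$ lie in the $j$th annulus and $\dist(c,d)\le4k$, then $(c|d)\ge4k(j-1)$. So a ball of radius $2k$ meets at most $C$ of the sets.

Let $\phi_i=\max(0,1-\dist(\cdot,U_i)/k)$ and $\chi_i=\phi_i/(\sum_j\phi_j^2)^{1/2}$. The denominator is at least $1$. Hence $\sum\chi_i^2=1$, and $\sum_i(\chi_i(c)-\chi_i(d))^2\le Ck^{-2}$ whenever $\dist(c,d)\le r$. Take a unit vector $f_0\ge0$ with $\langle Pf_0,f_0\rangle\ge\rho-k^{-2}$. Then
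\begin{align*}
\sum_i\langle P\chi_if_0,\chi_if_0\rangle&=\langle Pf_0,f_0\rangle-\frac12\sum_{c,d}p(c,d)f_0(c)f_0(d)\sum_i(\chi_i(c)-\chi_i(d))^2\\
&\ge\rho-Ck^{-2}.
\end{align*}
As $\sum\|\chi_if_0\|^2=1$, some $\chi_if_0$ has the required property after normalisation.
\end{proof}

The second lemma is Haagerup's inequality \cite{haagerup}, proved as for hyperbolic groups \cite{harpeRD}. Regularity of the building takes the place of the group action.

\begin{lemma}\label{lem:haagerup}
If $f\ge0$ is a unit vector supported in a ball of radius $K\ge1$, then
$$
\langle G(z)f,f\rangle\le CK^{3/2}\eta(z)^{1/2}.
$$
\end{lemma}

\begin{proof}
Take the centre of the ball as base chamber. The kernel of $G(z)$ on $\cC$ is $\Gamma(c,d)=q_w^{-1/2}g_w(z)$, where $w=\delta(c,d)$. Restrict it to the ball, and split it into $K+1$ kernels according to the value of $j=\lfloor(c|d)\rfloor$. Split the $j$th kernel into blocks according to the pair $(c_j,d_j)$. Each row or column of blocks contains at most $C$ nonzero blocks. So it suffices to show that the squared Hilbert--Schmidt norm of a block is at most $CK\eta$.

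For each pair $(c,d)$ in a block, one of the boundedly many chambers $e$ within $\delta_0$ of $c_j$ lies on a minimal gallery from $c$ to $d$. Thus $\delta(c,d)=x\cdot y$ with $x=\delta(c,e)$ and $y=\delta(e,d)$. For given $e,x,y$ there are $q_xq_y=q_{xy}$ such pairs in $\cC\times\cC$. The squared norm is therefore at most
$$
C\sum_{\ell(w)\le2K}|\{x\mid x\le w\}|\,g_w(z)^2.
$$
Since $W$ is hyperbolic, an element has at most $C$ prefixes of each length. The result follows.
\end{proof}

\begin{thm}\label{thm:hyperbolic}
If $W$ is word hyperbolic, then for every admissible random walk on $(\cC,\delta)$ there are constants $C_w>0$ such that
$$
p^{(n)}(c,d)=C_w\,\rho^n\,n^{-3/2}\,(1+o(1))\qquad\textrm{if $\delta(c,d)=w$.}
$$
\end{thm}

\begin{proof}
The two lemmas did not use (\ref{eq:lazy}). Let $z=R(1-k^{-2})$, and take $f$ from Lemma~\ref{lem:localise}. Then $\langle(1-zP)f,f\rangle\le Ck^{-2}$. By Cauchy--Schwarz and Lemma~\ref{lem:haagerup},
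$$
1\le\langle(1-zP)f,f\rangle\,\langle G(z)f,f\rangle\le Ck^{-1/2}\eta(z)^{1/2}.
$$
So $\eta(z)\ge k/C$ for all large $k$. This is (\ref{eq:criterion}), and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{remark}
Let $\mathbf G$ be a complete Kac--Moody group over a finite field, with Weyl group $W$ and compact open Borel subgroup $\mathbf B$ of Haar measure $1$. A bi-$\mathbf B$-invariant probability density $\varphi$ defines a radial walk on the building $\mathbf G/\mathbf B$, and $\varphi^{*n}(g)=p^{(n)}(\mathbf B,g\mathbf B)$. So both theorems apply to the convolution powers of $\varphi$, provided it is symmetric, compactly supported, generating and aperiodic.
\end{remark}

\section*{Part II: Cones and excursions in Coxeter groups}

We now prove Theorem~\ref{thm:equation}. Hyperbolicity plays no role in this part. Section~\ref{sect:4} constructs words that stop cancellation, Section~\ref{sect:5} uses them to compare the Green function of a cone with that of $W$, and Section~\ref{sect:6} derives the equation.

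\section{Walls, barriers and folded galleries}\label{sect:4}

\subsection{Walls}

Regard $W$ as the set of chambers of its Coxeter complex. Each wall divides $W$ into two \textit{half-spaces}, and $\partial D$ denotes the wall of a half-space $D$. Let $N(x)$ be the set of walls separating $1$ from $x$. Then $|N(x)|=\ell(x)$, and
$$
x\le y\iff N(x)\subseteq N(y),\qquad \ell(xy)=\ell(x)+\ell(y)-2|N(x^{-1})\cap N(y)|.
$$
A wall \textit{cuts} a subset of $W$ if it separates two of its elements. Two walls \textit{cross} if each half-space of one meets each half-space of the other. For half-spaces we write
$$
D'\Subset D\qquad\textrm{if $D'\subsetneq D$ and no wall cuts both $D'$ and $D^c$.}
$$

Let $B$ be the bilinear form on the reflection representation $V$, normalised so that $B(\alpha,\alpha)=1$ for each root $\alpha$. We use four standard facts; for the first two see \cite{bourbaki} and \cite{BH}.
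\begin{enumerate}
\item[(W1)] The walls of two roots $\alpha,\gamma$ cross if and only if $|B(\alpha,\gamma)|<1$. On pairs of roots, $B$ takes only finitely many values in $(-1,1)$.
\item[(W2)] $W$ acts irreducibly on $V/\mathrm{rad}\,B$, and $B$ is not positive semidefinite.
\item[(W3)] There are finitely many sets of the form $\{x\mid yx\textrm{ is reduced}\}$, $y\in W$ \cite{BH}.
\item[(W4)] $W$ has exponential growth \cite{harpe}.
\end{enumerate}

The next lemma provides strongly separated walls. For cube complexes such a statement is due to Caprace and Sageev \cite[Proposition 5.1]{CS}. We give a direct proof using roots.

\begin{lemma}\label{lem:separated}
There are $g\in W$ and a half-space $D$ with $gD\Subset D$.
\end{lemma}

\begin{proof}
Call a pair of roots \textit{hyperbolic} if $|B|>1$ on it. Such pairs exist. Otherwise the roots would form a bounded spanning subset of $V/\mathrm{rad}\,B$, so $W$ would preserve an inner product there. By irreducibility $B$ would be a positive multiple of it, contradicting (W2).

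Let $(\alpha,\alpha')$ be a hyperbolic pair, spanning a plane $\Pi$, and let $t=s_\alpha s_{\alpha'}$. The two walls bound disjoint half-spaces $D_0$ and $D'$, and $tD_0\subseteq s_\alpha D'\subsetneq D_0$. So the half-spaces $D_j=t^jD_0$, with roots $\alpha_j=t^j\alpha$, strictly decrease. Their intersection is empty and their union is $W$, because two chambers are separated by finitely many walls. On $\Pi$ the element $t$ has real eigenvalues $\lambda^{\pm1}$ with $\lambda>1$. Hence for each root $\gamma$,
\begin{equation}\label{eq:lambda}
B(\gamma,\alpha_j)=a\lambda^j+a'\lambda^{-j},\qquad\textrm{where $a=a'=0$ if and only if $\gamma\perp\Pi$.}
\end{equation}
If this has absolute value less than $1$ at $j$ and at $j+k$, then it is $O(\lambda^{-k/2})$ at two consecutive indices in the middle. By (W1) we can therefore fix $k$ so that
\begin{equation}\label{eq:perp}
\textrm{for all $j$, a wall cutting both $D_j^c$ and $D_{j+k}$ has its root in $\Pi^\perp$.}
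\end{equation}

Let $E$ be the span of the roots in $\Pi^\perp$, and choose the hyperbolic pair so that $\dim E$ is minimal. If $E=0$ then $D_k\Subset D_0$ and we are done. Suppose that $E\ne0$. Some root $\gamma$ is orthogonal to neither $\Pi$ nor $E$. Otherwise the roots inside and outside $\Pi^\perp$ would form two nonempty orthogonal sets, contradicting irreducibility of $W$. By (\ref{eq:lambda}), $|B(\gamma,\alpha_j)|$ tends to infinity in at least one direction. Replacing $D_j$ by $D_{-j}^c$ if necessary, we may assume that it does so as $j\to+\infty$.

Take $j$ large. The wall of $\gamma$ cuts $D_j^c$ and does not cross $\partial D_j$, so one of its half-spaces lies in $D_j^c$. The pair $(\gamma,\alpha_{j+k})$ is hyperbolic. The wall of a root orthogonal to this pair crosses both of its walls, and so it cuts $D_j^c$ and $D_{j+k}$. By (\ref{eq:perp}) every such root lies in $E\cap\gamma^\perp\subsetneq E$. This contradicts minimality.
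\end{proof}

\subsection{Barriers}

\begin{defn}
An element $b\in W$ is a \textit{barrier} if there are half-spaces $E_4\Subset E_3\Subset E_2\Subset E_1\Subset E_0$ with $1\notin E_0$ and $b\in E_4$.
\end{defn}

If $b$ is a barrier then so are $b^{-1}$ and every $x\ge b$.

\begin{lemma}\label{lem:barrier}
Let $b$ be a barrier.
\begin{enumerate}
\item If $vb$ and $bx$ are reduced products, then so is $vbx$.
\item Let $w=v\cdot b\cdot x$ and $y\in W$. If $y\in vE_1$ then $v\le y$. If $y\notin vE_3$ then $N(y)\cap N(w)\subseteq N(vb)$.
\item If $y\ge v\cdot b$ and $s\in S$, then $ys\ge v$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $1,v^{-1}\notin E_0$ and $b,bx\in E_4$. A wall in $N(v^{-1})\cap N(bx)$ is not in $N(b)$, so it would cut both $E_0^c$ and $E_4$.

2. Here $1,v\notin vE_0$ and $vb,w\in vE_4$. If $y\in vE_1$, a wall in $N(v)\setminus N(y)$ separates $1$ from $v$ and $y$ from $w$, so it would cut both $vE_0^c$ and $vE_1$. If $y\notin vE_3$, a wall in $(N(y)\cap N(w))\setminus N(vb)$ separates $1$ from $y$ and $vb$ from $w$, so it would cut both $vE_3^c$ and $vE_4$.

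3. We have $y\in vE_4$, and only one wall separates $y$ from $ys$. So $ys\in vE_3\subseteq vE_1$, and part 2 applies.
\end{proof}

\begin{lemma}\label{lem:periodic}
There is a barrier $b_0$ with $\ell(b_0^n)=n\ell(b_0)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $D_j=g^jD$ with $g,D$ as in Lemma~\ref{lem:separated}. Take a minimal gallery from a chamber outside $D_{-1}$ to a chamber in $D_{5n}$. For $0\le i<n$, consider the piece whose first step crosses $\partial D_{5i}$ and whose last step crosses $\partial D_{5i+4}$. It spells a barrier $a_i$. The walls crossed by this piece cut neither $D_{5i-1}^c$ nor $D_{5i+5}$, so they separate these two sets. Hence $\ell(a_i)$ is at most the distance between $D_{-1}^c$ and $D_5$. For large $n$ two of the $a_i$ coincide, which gives a reduced product $a\cdot y\cdot a$ with $a$ a barrier. By Lemma~\ref{lem:barrier}(1) we may take $b_0=ay$.
\end{proof}

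From now on we fix the barrier
$$
b=b_0^{r+1}.
$$
Call two walls \textit{remote} if no wall equals or crosses both of them. Let $\rk(w)$ be the largest size of a set of pairwise remote walls in $N(w)$. Then
$$
\rk(w)=\rk(w^{-1})\le\ell(w)\qquad\textrm{and}\qquad\rk(xy)\le\rk(x)+\rk(y).
$$
If $y$ and $y'$ are chambers adjacent to a wall $H$, then every wall separating them equals or crosses $H$, so $\rk(y^{-1}y')\le1$. It follows that
\begin{equation}\label{eq:wallrank}
\textrm{$\rk$ is bounded on each bounded neighbourhood of a wall.}
\end{equation}

\begin{lemma}\label{lem:count}
Each $w\in W$ has at most $C(k+1)$ factorisations $w=v\cdot b\cdot x$ with $\rk(v)\le k$.
\end{lemma}

\begin{proof}
Let $w=v\cdot b\cdot x$, and let $y\le w$ with $\ell(y)\le\ell(v)$. If $y\in vE_3$ then $v\le y$, so $y=v$, which is impossible as $v\notin vE_0$. By Lemma~\ref{lem:barrier}(2) we conclude that
\begin{equation}\label{eq:short}
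y\le w\textrm{ and }\ell(y)\le\ell(v)\quad\Longrightarrow\quad y\le vb.
\end{equation}
In particular there are at most $C$ factorisations with a given value of $\ell(v)$.

Now let $w=v'\cdot b\cdot x'$ be another factorisation, with $\ell(v'b)<\ell(v)$. By (\ref{eq:short}) the wall $\partial(v'E_2)$ belongs to $N(vb)$. We claim that it is remote from $\partial(vE_2)$. Suppose that a wall $H$ equals or crosses both, and let $y$ be a chamber adjacent to $H$. The wall $H$ does not cut $vE_1^c$ and is not $\partial(vE_1)$, so $y\in vE_1$. In the same way $y\notin v'E_3$. Lemma~\ref{lem:barrier}(2) gives $N(v)\subseteq N(y)\cap N(w)\subseteq N(v'b)$, which contradicts $\ell(v'b)<\ell(v)$.

So a family of factorisations in which the lengths $\ell(v)$ are more than $\ell(b)$ apart has at most $\rk(vb)\le k+\ell(b)$ members, where $v$ is the longest. The lemma follows.
\end{proof}

\subsection{Folded galleries}

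To compute $T_yT_x$, read a reduced word for $x$ from left to right and apply (\ref{eq:hecke}). If the current element is $v$ and the next letter is $s$, there are two cases. If $\ell(vs)>\ell(v)$ we move to $vs$. Otherwise the step is a \textit{descent}, and we either cross to $vs$ or fold and stay at $v$. We call a sequence of such choices a \textit{folded gallery}, even if its coefficient is zero.

\begin{lemma}\label{lem:descents}
A folded gallery for $T_yT_x$ has at most $|N(y^{-1})\cap N(x)|$ descents.
\end{lemma}

\begin{proof}
Let $v$ be the current element and $s\cdot x'$ the unread part. Consider the nonnegative integer $\frac12(\ell(v)+\ell(sx')-\ell(vsx'))$, which is initially $|N(y^{-1})\cap N(x)|$. A step that is not a descent leaves it unchanged, and a descent that crosses lowers it by one. At a fold, the sum of the first two lengths drops by one, and the product $vsx'$ is replaced by $vx'$. This is its mirror image in the wall between $vs$ and $v$. The chambers $1$, $vs$ and $vsx'$ lie on the same side of that wall, so $\ell(vx')>\ell(vsx')$. Thus a fold also lowers the integer.
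\end{proof}

\begin{cor}\label{cor:extend}
For each $w\in W$ there are $a,a'\in W$ of length at most $C$ such that $b\cdot a\cdot w\cdot a'\cdot b$ is reduced.
\end{cor}

\begin{proof}
Take $n>\ell(w)$, and follow the folded gallery for $T_wT_{b^n}$ that folds at every descent. Its current element always has $w$ as a prefix, and some copy of $b$ is read without a descent. This gives a reduced product $w\cdot a'\cdot b$. By (W3) we can choose $a'$ of bounded length. Now apply the same argument to $(wa'b)^{-1}$ and $b^{-1}$.
\end{proof}

Fix such a choice, and write $\tilde w=awa'$. The map $w\mapsto\tilde w$ is at most $C$-to-one.

\section{Square sums of the Green function}\label{sect:5}

\subsection{A bound at the spectral radius}

\begin{prop}\label{prop:apriori}
For all $k\ge0$ we have $\sum_{\rk(w)\le k}g_w(R)^2\le C(k+1)$.
\end{prop}

\begin{proof}
Let $F(c,d)$ be the generating function of the first passage time from $c$ to $d$ in the building. Then $f_w=g_w/g_1$ equals $q_w^{1/2}F(c,d)$ when $\delta(c,d)=w$. The inequality $F(c,e)\ge F(c,d)F(d,e)$ gives $f_{x\cdot y}\ge f_xf_y$. Also $f_s\ge z\mu_s$, and therefore
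\begin{equation}\label{eq:harnack}
f_w\le Cf_{\tilde wb}\qquad\textrm{for all $w\in W$ and $R/2\le z<R$.}
\end{equation}

Let $\Sigma=\sum_{\rk(w)\le k}f_w^2$, and take $w_1,\ldots,w_n$ with $\rk(w_i)\le k$. The product $\tilde w_1b\,\tilde w_2b\cdots\tilde w_nb$ is reduced by Lemma~\ref{lem:barrier}(1). By $n$ applications of Lemma~\ref{lem:count}, each element of $W$ arises from at most $(C(k+1))^n$ sequences. Hence
$$
\left(\frac{\Sigma}{C(k+1)}\right)^n\le\sum_{w\in W}f_w^2<\infty\qquad\textrm{for all $n$ and all $R/2\le z<R$.}
$$
So $\Sigma\le C(k+1)$, and this persists at $z=R$.

It remains to see that $g_1(R)<\infty$. If not, then at $z=R$ the generating function of the first return time equals $1$, and so $F(\cdot,c)=RPF(\cdot,c)$ for each $c$. The nonnegative function $F(\cdot,c)-F(\cdot,d)F(d,c)$ satisfies the same equation and vanishes at $d$. By irreducibility it vanishes everywhere. Evaluating at $c$ gives $F(c,d)^2=1$, so $f_w\ge1$ for all $w$. The bound on $\Sigma$ now says that $W$ has linear growth, contradicting (W4).
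\end{proof}

\subsection{The Green function of a cone}

For $a\in W$ let $\cK_a=\{x\mid x\ge a\}$, and let $\cK=\cK_b$. Let $G_\cK(x,y)$ be the Green function of the restriction of $m$ to $\cK$, and put
$$
X(z)=G_\cK(b,b).
$$
Since $X\le(G,T_b^*T_b)$, Proposition~\ref{prop:apriori} gives $X(R)<\infty$. As in (\ref{eq:eta}) we have $(zX)'=\sum_{x\in\cK}G_\cK(b,x)^2$. The following is the key estimate.

\begin{prop}\label{prop:cone}
For $R/2\le z<R$ we have $\eta(z)\le C\,(zX)'$.
\end{prop}

We first bound the influence of the boundary of the cone. Let $Y$ be the set of $y\notin\cK$ such that $m(x,y)>0$ for some $x\in\cK$. Put $n_0=2\ell(b)+1$ and $\cD=\cK_{b^{n_0+1}}$.

\begin{lemma}\label{lem:boundary}
For $R/2\le z<R$ and $k\ge0$ we have
\begin{equation}\label{eq:boundary}
\sum_{x\in\cD}\sum_{y\in Y}G(y,x)^2\le C\eta(z),\qquad
\sum_{x\in\cD,\,\ell(x)\le k}\ \sum_{y\in Y}G(y,x)^2\le C(k+1).
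\end{equation}
\end{lemma}

\begin{proof}
Each $y\in Y$ is within distance $r$ of a wall in $N(b)$, so $\rk(y)\le C$ by (\ref{eq:wallrank}). Let $x=b^{n_0}\cdot b\cdot x'\in\cD$, and apply Lemma~\ref{lem:barrier}(2) with $v=b$ and $w=x$. Since $b\not\le y$ we have $y\notin bE_1$, and so $N(y)\cap N(x)\subseteq N(b^2)$.

By Lemma~\ref{lem:descents}, every folded gallery for $T_{y^{-1}}T_x$ reads one of the first $n_0$ copies of $b$ without a descent. By Lemma~\ref{lem:barrier}(1) it has no descents after that. Therefore
$$
G(y,x)=(G,T_{y^{-1}}T_x)=\sum_v(T_{y^{-1}}T_{b^{n_0}},T_v)\,g_{v\cdot b\cdot x'},
$$
where only those $v$ occur for which $vbx'$ is reduced and $\rk(v)\le\rk(y)+n_0\ell(b)\le C$. The coefficients are matrix entries of right multiplication by $T_{b^{n_0}}$, which is a bounded operator. Hence
$$
\sum_{y\in Y}G(y,x)^2\le C\sum_vg_{v\cdot b\cdot x'}^2,
$$
with the same restrictions on $v$. Now sum over $x'$. By Lemma~\ref{lem:count} each $w=v\cdot b\cdot x'$ occurs at most $C$ times, which gives the first inequality. If $\ell(x)\le k$ then $\rk(w)\le k+C$, so Proposition~\ref{prop:apriori} gives the second.
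\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Consider the elements $a=b^{n_0+1}\cdot\tilde v\cdot b$ of $\cD$, where $v\in W$. For every $w\in W$ the product $a\tilde wb$ is reduced. As $G(a,ax)\ge g_x$ for all $x$, inequality (\ref{eq:harnack}) gives
\begin{equation}\label{eq:lower}
\sum_{x\in\cD}G(a,x)^2\ge\eta(z)/C_1,
\end{equation}
where $C_1$ does not depend on $a$.

By (W4), the number of these elements $a$ of length at most $k$ grows exponentially in $k$. The second inequality of (\ref{eq:boundary}) also holds at $z=R$. So for any $\epsilon>0$ we can fix $a$ such that $\sum_{y\in Y}G(a,y)^2\le\epsilon^2$ for all $z\le R$. Stopping paths at their first exit from $\cK$ gives
$$
0\le G(a,x)-G_\cK(a,x)\le\sum_{y\in Y}G(a,y)G(y,x)\qquad\textrm{for $x\in\cD$.}
$$
By Cauchy--Schwarz and (\ref{eq:boundary}), the right hand side has norm at most $C\epsilon\,\eta^{1/2}$ in $\ell^2(\cD)$. For small $\epsilon$ it follows from (\ref{eq:lower}) that $\sum_xG_\cK(a,x)^2\ge\eta/(4C_1)$.

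Finally, a minimal gallery from $b$ to $a$ stays in $\cK$, and has positive weight by (\ref{eq:lazy}). So $G_\cK(a,x)\le CG_\cK(b,x)$ for all $x$, and the proposition follows.
\end{proof}

\section{Derivation of the functional equation}\label{sect:6}

\subsection{Copies of the cone}

Fix $s\in S$ with $\ell(bs)<\ell(b)$, and let $\kappa=m(b,bs)>0$. An \textit{apex} is an element of the form $a=v\cdot b$. The element $as\le a$ is its \textit{site}. A site determines its apex. By Corollary~\ref{cor:extend}, each $x\in W$ is a prefix of a site at distance at most $C$ from $x$.

\begin{lemma}\label{lem:copies}
Let $a=v\cdot b$ be an apex. Then $y\mapsto vy$ is a bijection from $\cK$ to $\cK_a$ which preserves $m$. Moreover $m(a,as)=\kappa$.
\end{lemma}

\begin{proof}
The map is a bijection by Lemma~\ref{lem:barrier}(1). Let $y\in\cK$ and $m(y,y')>0$. Since $y\ge b_0^{r+1}$ and $\ell(y^{-1}y')\le r$, Lemma~\ref{lem:barrier}(3) for the barrier $b_0$ gives $y'\ge b_0$. So $vy'$ is reduced, and
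$$
T_{vy}P=T_vT_yP=\sum_{y'}m(y,y')T_{vy'}.
$$
Thus $m(vy,vy')=m(y,y')$ for all $y\in\cK$ and all $y'\in W$.
\end{proof}

\subsection{Excursions and skeletons}

A \textit{path} $\gamma=(x_0,\ldots,x_n)$ in $W$ has length $|\gamma|=n$ and weight $m(\gamma)=\prod m(x_{i-1},x_i)$. Let $\sigma(\gamma)$ be the number of indices $0\le i\le n$ for which $x_i$ is a site.

\begin{defn}
An \textit{excursion} at an apex $a$ consists of the \textit{entry step} from $as$ to $a$, a path from $a$ to $a$ inside $\cK_a$ (possibly of length zero), and the \textit{exit step} from $a$ to $as$. A \textit{skeleton} is a path that has no excursion as a subpath.
\end{defn}

\begin{lemma}\label{lem:nest}
Every path is obtained in exactly one way from a skeleton by inserting a finite sequence of excursions at each of its visits to a site. The path lies in $\cK$ if and only if the skeleton does.
\end{lemma}

\begin{proof}
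The proof rests on one observation:
\begin{equation}\label{eq:nest}
\textrm{an excursion that starts in a cone $\cK_a$ stays in that cone.}
\end{equation}
Indeed, all points of an excursion have its site as a prefix. This gives the last sentence of the lemma. It also shows that if one excursion of a path starts strictly inside another, then it ends strictly inside it. Two excursions that start at the same time are equal, since both end at the first exit from the same cone. So the maximal excursions of a path have no steps in common.

Delete the maximal excursions. If what remains contained an excursion, then by (\ref{eq:nest}) it would still be an excursion after the deleted pieces were restored, and so it would have been deleted. Hence a skeleton remains.

Conversely, insert excursions into a skeleton. Suppose that the resulting path has an excursion not contained in an inserted one. By the nesting property, its entry and exit steps are steps of the skeleton. Deleting the inserted pieces then leaves an excursion of the skeleton, which is impossible. So the inserted excursions are exactly the maximal ones, and the decomposition is unique.
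\end{proof}

Define
\begin{equation}\label{eq:Phi}
\Phi(z,u)=\sum_\gamma m(\gamma)z^{|\gamma|}u^{\sigma(\gamma)},
\end{equation}
where the sum is over the skeletons from $b$ to $b$ in $\cK$. Define $\Phi^w$ by the same formula, summing over the skeletons from $1$ to $w$ in $W$.

The next lemma shows that skeletons spend a definite fraction of their time at sites. It is a local surgery in the manner of Kesten's pattern theorem.

\begin{lemma}\label{lem:surgery}
Let $R/2\le z\le R$, $u\ge1$, and $\omega(\gamma)=m(\gamma)z^{|\gamma|}u^{\sigma(\gamma)}$. For each of the above families of skeletons,
$$
\sum_\gamma(|\gamma|+1)^j\omega(\gamma)\le C\sum_\gamma\sigma(\gamma)^j\omega(\gamma)\qquad\textrm{for $j=1,2$.}
$$
\end{lemma}

\begin{proof}
For each $x\in W$ fix a \textit{detour}. It goes from $x$ to a site along a gallery of length at most $C$ on which $\ell$ increases, stops at the first site it meets, and returns the same way. If $x$ is a site the detour is empty.

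An entry step goes up from a site, and an exit step goes down to a site. So a detour contains neither. Consequently, if a path with detours inserted contains an excursion, then so does the path without them. Detours from points of $\cK$ stay in $\cK$. Hence inserting detours preserves each family of skeletons.

Given a skeleton and $j$ marked times, insert the detour at each distinct marked time, and move the marks to the turning points of the detours. This produces a skeleton with $j$ marked visits to sites. The original is recovered from the lengths of the detours, so the map is at most $C$-to-one. By (\ref{eq:lazy}) it reduces $\omega$ by at most a constant factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
By Lemma~\ref{lem:copies} the excursions at any apex have generating function $\kappa^2z^2X(z)$. So finite sequences of them have generating function
$$
u(z)=\frac1{1-\kappa^2z^2X(z)}.
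$$
Lemma~\ref{lem:nest} gives $X(z)=\Phi(z,u(z))$ and $g_w(z)=\Phi^w(z,u(z))$, as identities between power series with nonnegative coefficients. Hence $u(z)=\psi(z,u(z))$, where
\begin{equation}\label{eq:psi}
\psi(z,u)=1+\kappa^2z^2u\,\Phi(z,u).
\end{equation}

Each family contains a skeleton of positive weight, namely a minimal gallery. By Lemma~\ref{lem:surgery} it contains one with $\sigma\ge1$. So $\psi_z$, $\psi_{uu}$ and $\Phi^w_u$ are positive, and $u(R)\le CX(R)<\infty$. Since $z$ and $u(z)$ are bounded above and below, the inequalities (\ref{eq:partials}) follow from Lemma~\ref{lem:surgery}. Finally
$$
u'=\kappa^2u^2(z^2X)'\ge\kappa^2z\,(zX)',
$$
and so (\ref{eq:comparison}) follows from Proposition~\ref{prop:cone}.
\end{proof}

\begin{remark}
The series $\psi$ also determines the spectral radius:
$$
\rho^{-1}=\max\{z>0\mid\psi(z,u)\le u\textrm{ for some finite }u\ge1\}.
$$
Indeed $z=R$ qualifies. Conversely, if $\psi(z,u)\le u$ then iterating $\psi$ from $0$ shows that the series $u(z)$, and hence $X(z)$, converges. For each $n$, if $j$ is large then all paths of length $n$ from $a=b_0^j$ stay in $\cK$, by Lemma~\ref{lem:barrier}(3). Also $m^{(n)}(a,a)\ge m^{(n)}(1,1)$. So the restriction of $m$ to $\cK$ has norm $\rho$, and $z\le R$.
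\end{remark}

\section{An explicit example}\label{sect:7}

We show that both cases of Theorem~\ref{thm:general} can occur on one thick building, by the classical free product mechanism of \cite{cartwright}. Let $W$ be the free product of the Coxeter group of type $\tilde A_2$, with parameter $q\ge2$, and a group $\langle s_3\rangle$ of order two, with parameter $q_3$. Let $P_1$ be the simple random walk on the $\tilde A_2$ residues, and let
$$
P=\frac{P_1+tA_{s_3}}{1+t},\qquad t>0.
$$

Let $\rho_1$ be the spectral radius of $P_1$. By the theorem of \cite{PS} its return probabilities are of order $\rho_1^nn^{-4}$. Hence
$$
y_1=\Tr\big((\rho_1-P_1)^{-1}\big)\qquad\textrm{and}\qquad I=\Tr\big((\rho_1-P_1)^{-2}\big)
$$
are finite, and $y_1^2<I$ by Cauchy--Schwarz. The Cauchy transform $x\mapsto\Tr((x-P_1)^{-1})$ has an inverse $K_1$ on $(0,y_1)$, whose derivative increases to $-1/I$.

The operator $A_{s_3}$ has eigenvalues $1$ and $-1/q_3$, the first with mass $1/(q_3+1)$. So the inverse of its Cauchy transform has the form $1/y+Q(y)$, where $Q$ is analytic on $[0,\infty)$ and $y^2Q'(y)\to q_3/(q_3+1)$ as $y\to\infty$. The operators $P_1$ and $A_{s_3}$ are free with respect to $\Tr$. By Voiculescu's addition formula \cite{VDN}, the inverse of the Cauchy transform of $P_1+tA_{s_3}$ is
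$$
K(y)=K_1(y)+tQ(ty).
$$

\medskip
\noindent\textbf{Small $t$.} Here $K'$ is negative and bounded away from zero on $(0,y_1)$. So the Cauchy transform continues down to $K(y_1)$ with bounded derivative. It is singular there, because otherwise the Cauchy transform of $P_1$ would be analytic at $\rho_1$. Thus $\eta(R)<\infty$, and $C_w=0$ for all $w$.

\medskip
\noindent\textbf{Large $t$.} Choose $q_3$ so that $q_3/(q_3+1)>y_1^2/I$. For large $t$ the derivative $K'$ is positive near $y_1$, and it is negative near $0$. So it has a first zero $y_0<y_1$. As $K$ is analytic there, $K(y)-K(y_0)$ vanishes to some finite order $j\ge2$, and $\eta(z)$ is of order $(R-z)^{-1+1/j}$. Thus (\ref{eq:criterion}) holds, and $C_w>0$ for all $w$.

\end{document}
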